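\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Int}{int}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newtheorem{definition}[theo]{Definition}

\title{Smoothing fixed points of area-preserving homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the smoothability conjecture of Le Roux, Seyfaddini and Viterbo: a Hamiltonian homeomorphism of a closed surface with finitely many contractible fixed points is a uniform limit of Hamiltonian diffeomorphisms with the same contractible fixed points. It follows that the number of contractible fixed points, counted with multiplicity, is a weak conjugacy invariant among all such homeomorphisms.

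The new ingredient is local. Near an isolated fixed point of index one, an area-preserving homeomorphism can be turned into a rigid half-turn, by an area-preserving modification with arbitrarily small support which creates no fixed point. The proof uses a cone construction, brick decompositions and the Oxtoby--Ulam theorem.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper is concerned with approximating an area-preserving homeomorphism of a surface by diffeomorphisms without creating fixed points. Floer theory only applies to smooth maps, so such approximations are needed in order to relate the Floer theoretic invariants of a homeomorphism to its dynamics. Le Roux, Seyfaddini and Viterbo \cite{LSV} constructed them for homeomorphisms with finitely many fixed points, except when one of these points has a particular type of local dynamics. They conjectured that the exception is unnecessary. We will prove their conjecture, and thereby remove the extra hypothesis from their main theorem.

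\subsection{Weak conjugacy and the absolute Lefschetz number}

Let $(\Sigma,\omega)$ be a closed connected surface with an area form. The group $\overline{\Ham}(\Sigma,\omega)$ of \emph{Hamiltonian homeomorphisms} is the $C^0$ closure of $\Ham(\Sigma,\omega)$ in the homeomorphism group of $\Sigma$. Two of its elements are \emph{weakly conjugate} if they cannot be distinguished by any continuous conjugation invariant map from $\overline{\Ham}(\Sigma,\omega)$ to a Hausdorff space. This holds, for instance, when the closures of their conjugacy classes meet.

A fixed point of $f\in\overline{\Ham}(\Sigma,\omega)$ is \emph{contractible} if it describes a contractible loop under an isotopy from $\Id$ to $f$ in this group. We write $\Fix_c(f)$ for the set of these points, and $L(f,x)$ for the Lefschetz index of an isolated fixed point $x$. Here is our first result.

\begin{theo}\label{theo:invariance}
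Let $f,g\in\overline{\Ham}(\Sigma,\omega)$ be weakly conjugate, and assume that $\Fix_c(f)$ and $\Fix_c(g)$ are finite. Then
$$\sum_{x\in\Fix_c(f)}|L(f,x)|=\sum_{x\in\Fix_c(g)}|L(g,x)|.$$
\end{theo}

The sum is called the \emph{absolute Lefschetz number}. Its invariance is proved in \cite[Theorem 2]{LSV} under the additional hypothesis that both maps are \emph{smoothable}. For $f$, this means that $f$ is the uniform limit of a sequence $f_n\in\Ham(\Sigma,\omega)$ with $\Fix_c(f_n)=\Fix_c(f)$. Theorem \ref{theo:invariance} thus follows from the next statement, which is the conjecture of \cite{LSV}.

\begin{theo}\label{theo:smoothable}
Every $f\in\overline{\Ham}(\Sigma,\omega)$ with finitely many contractible fixed points is smoothable.
\end{theo}

As far as we know, the best previous result is that of \cite{LSV}, which requires that no contractible fixed point be \emph{maximally degenerate}. This term refers to the local rotation set of Le Roux \cite{LeRoux}. At an isolated fixed point of an area-preserving map, that set is a closed subinterval of $[0,1]$, up to integer translation. The point is maximally degenerate when the set is all of $[0,1]$. Such a point has index one and is accumulated by periodic orbits; see \cite[Section 3.2]{LeRoux}.

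\subsection{Barcodes and fixed points}

The Floer barcode $\B(f)$, taken up to shift, depends continuously on $f$ for the uniform topology and extends to Hamiltonian homeomorphisms \cite{LSV}. See \cite{BHS,KS} for higher dimensional developments, and \cite{Joly} for barcodes defined through transverse foliations. The extension is defined as a limit, and a priori it could have many short bars which the fixed points do not account for. Theorem \ref{theo:smoothable} rules this out.

\begin{corol}\label{corol:barcode}
Let $f\in\overline{\Ham}(\Sigma,\omega)$ have finitely many fixed points.
\begin{enumerate}
\item If $\Sigma$ is not the sphere, the absolute Lefschetz number of $f$ is the number of endpoints of $\B(f)$, counted with multiplicity.
\item If $\Sigma$ is the sphere of area one, it is the number of endpoints in $[0,1)$ of the barcode of either lift of $f$ to the universal cover of $\overline{\Ham}(\Sigma,\omega)$.
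\end{enumerate}
\end{corol}

In positive genus, a Hamiltonian homeomorphism whose barcode has infinitely many bars must therefore have infinitely many fixed points. This applies to the whole weak conjugacy class of the infinite twist of \cite[Section 6]{LSV}.

\subsection{Local smoothing, cones and brick decompositions}

The results above rest on the following local theorem, whose proof occupies most of the paper. Area-preserving homeomorphisms are always assumed to preserve the orientation.

\begin{theo}\label{theo:local}
Let $f$ be an area-preserving homeomorphism of a surface $M$, let $p$ be an isolated fixed point with $L(f,p)=1$, and let $U$ be a neighborhood of $p$. There exists an area-preserving homeomorphism $f'$ of $M$ such that
\begin{enumerate}
\item $f'=f$ outside a compact subset of $U$,
\item $\Fix(f')=\Fix(f)$,
\item $f'(z)=-z$ near $p$, in a Darboux chart centered at $p$.
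\end{enumerate}
\end{theo}

In \cite{LSV}, fixed points of index one are smoothed by pushing orbits around $p$, across the leaves of one of Le Calvez's transverse foliations \cite{LeCalvez}. This requires room between the local rotation set and one of the integers $0,1$. Our argument uses neither foliations nor rotation sets. It gives up the area, and then recovers it.

We first cut a punctured neighborhood of $p$ into small bricks, each disjoint from its image, and record how much area $f$ carries from one brick to another. By shortening the orbits which pass close to $p$, we obtain a way of carrying the area which avoids a neighborhood of $p$ and uses strictly less area in total. Inside that neighborhood, we replace $f$ by a homeomorphism which is a half-turn on a disc and has no other fixed point. This is done by coning, with no regard for the area. The new map may have attractors and repellers. We remove them one at a time, by recutting the bricks and sometimes changing the map. The resulting map can be corrected inside each brick so as to preserve a measure of full support. A conjugation turns this measure into the area, and the area saved at the start becomes the disc on which $f'$ is a half-turn.

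Several ideas are borrowed. The comparison of a circle with its image goes back to work on canonical position by Schmitt, Pelikan--Slaminka and Bonino \cite{Schmitt,PS,Bonino}. Modifications supported in discs disjoint from their images are due to M. Brown; their area-preserving version was used in \cite{PS}, and by Slaminka \cite{Slaminka} to remove fixed points of index zero. Free brick decompositions and their attractors come from Le Calvez and Sauzet \cite{LS}. Describing a measure-preserving map by its transitions between small cells is in the spirit of Lax \cite{Lax}.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:global} we deduce the global results from Theorem \ref{theo:local}. In Section \ref{sec:local} we prove that theorem, assuming three propositions. These are established in Sections \ref{sec:truncation}, \ref{sec:cone} and \ref{sec:attractors}.

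\section{Preliminaries on measures and brick decompositions}\label{sec:prelim}

We denote the area by $\mu$. A \emph{disc} is a set homeomorphic to the closed unit disc, and interiors are taken in $M$ unless otherwise stated. We use the Schoenflies theorem freely.

\subsection{The Oxtoby--Ulam theorem}

A finite Borel measure on a compact surface $S$ is \emph{good} if it has no atom, is positive on non-empty open sets, and vanishes on $\partial S$.

\begin{theo}[\cite{OU}; see also {\cite[Theorem 3.1]{Fathi}}]\label{theo:OU}
Let $S$ be a disc or a compact annulus, and let $\nu_1,\nu_2$ be good measures on $S$ with the same total mass. There is a homeomorphism $k$ of $S$, equal to the identity on $\partial S$, such that $k_*\nu_1=\nu_2$.
\end{theo}

\subsection{Bricks and arrows}

Let $X\subset M$ be a surface, possibly with boundary. A \emph{brick decomposition} $\D$ of $X$ is a locally finite covering of $X$ by discs with disjoint interiors, called \emph{bricks}, such that the union of their boundaries is a graph whose vertices have degree three. This graph is the \emph{skeleton}. Any union of bricks is a subsurface. A point of the skeleton which is neither a vertex nor on $\partial X$ belongs to exactly two bricks.

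Let $g$ be a homeomorphism of $M$. A set $Q$ is \emph{free} if $g(Q)\cap Q=\emptyset$, and $\D$ is free if all its bricks are. Free decompositions exist whenever $g$ has no fixed point in $X$: it suffices to take the bricks small enough. We draw an \emph{arrow} $Q\to Q'$ between two bricks when
$$g(\Int Q)\cap\Int Q'\neq\emptyset .$$
A \emph{path} is a sequence of consecutive arrows, possibly of length zero. The next lemma allows us to ignore contacts along the boundaries of bricks.

\begin{lemma}\label{lem:generic}
Let $\D$ be a free brick decomposition of $X$ and let $\mathcal E$ be a finite set of bricks. Let $N$ be an open set containing these bricks, such that $N\cap X=N\cap g^{-1}(X)$. There is an area-preserving diffeomorphism $\varphi$, arbitrarily $C^0$ close to $\Id$ and compactly supported in $N\cap\Int X$, such that:
\begin{enumerate}
\item $\D$ is free for $g\varphi$, and every arrow of $g$ is an arrow of $g\varphi$;
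\item if $Q\in\mathcal E$ and $g\varphi(Q)$ meets a brick $Q'$, then $Q\to Q'$ for $g\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many pairs $(Q,Q')$ with $Q\in\mathcal E$ satisfy $g(Q)\cap Q'\neq\emptyset$. Suppose that one of them is not an arrow, and pick $x\in Q\cap g^{-1}(Q')$. Take a small open neighborhood of $x$ in $N$ whose intersection $O$ with $\Int X$ is connected. The set $O$ meets both $\Int Q$ and $g^{-1}(\Int Q')$. Choose an area-preserving diffeomorphism, compactly supported in $O$, which sends a point of the first set into the second. Precomposing $g$ with it creates the arrow $Q\to Q'$. If $O$ is small enough, the bricks remain free, no arrow disappears, and no new intersecting pair appears. We conclude after finitely many steps.
\end{proof}

\section{From local to global smoothability}\label{sec:global}

Following \cite{LSV}, say that an area-preserving homeomorphism $f$ is \emph{smoothable at} an isolated fixed point $p$ if the following holds. For every neighborhood $U$ of $p$ containing no other fixed point, there is an area-preserving homeomorphism which equals $f$ outside $U$, is smooth near $p$, and has $p$ as its only fixed point in $U$. We will use two results from \cite[Section 7]{LSV}.

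\begin{enumerate}
\item[(A)] An area-preserving homeomorphism is smoothable at every isolated fixed point which is not maximally degenerate, and in particular at every isolated fixed point of index different from one.
\item[(B)] If $f\in\overline{\Ham}(\Sigma,\omega)$ has finitely many contractible fixed points and is smoothable at each of them, then $f$ is smoothable.
\end{enumerate}

\begin{proof}[Proof of Theorems \ref{theo:invariance} and \ref{theo:smoothable} and of Corollary \ref{corol:barcode}]
A fixed point close enough to a contractible one is contractible. Hence, if $\Fix_c(f)$ is finite, its points are isolated in $\Fix(f)$. The map $f$ is smoothable at those of index one by Theorem \ref{theo:local}, and at the others by (A). Theorem \ref{theo:smoothable} now follows from (B). Theorem \ref{theo:invariance} and Corollary \ref{corol:barcode} are proved for smoothable homeomorphisms in \cite[Theorem 2 and Section 5]{LSV}, so they hold in general.
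\end{proof}

\section{Proof of Theorem \ref{theo:local}}\label{sec:local}

\subsection{The setting}

Fix a Darboux chart centered at $p$, and round discs $V_0\supset V_1\supset V_2$ centered at $p$ in this chart. We require that $p$ be the only fixed point in $V_0$, that $V_0\cup f^{-1}(V_0)\subset U$, and that
\begin{equation}\label{eq:nested}
f^{\pm1}(V_1)\subset\Int V_0,\qquad f^{\pm1}(V_2)\subset\Int V_1 .
\end{equation}
Let $\D_0$ be a free brick decomposition of $V_0\setminus\{p\}$ into polar rectangles. We choose it so that its skeleton contains $\partial V_1$, $\partial V_2$ and a sequence of circles around $p$ shrinking to $p$. The skeleton has zero area.

A brick is \emph{outer} if it lies in $V_0\setminus\Int V_1$, \emph{middle} if it lies in $V_1\setminus\Int V_2$, and \emph{inner} if it lies in $V_2$. The outer and middle bricks, which are finite in number, will be called \emph{ring bricks}.

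Apply Lemma \ref{lem:generic} to the middle bricks, with $N=\Int(V_0\cap f^{-1}(V_0))\setminus\{p\}$, and replace $f$ by $f\varphi$. This changes neither the fixed point set nor the germ at $p$, and the conditions above still hold. If two middle bricks share a point $x$, both now have an arrow to any brick containing $f(x)$. Thus:
\begin{equation}\label{eq:common}
\text{two middle bricks which meet have arrows to a common brick.}
\end{equation}

\subsection{Weights}

For a brick $Q$, put
$$s(Q)=\mu\big(Q\setminus f(V_0)\big),\qquad t(Q)=\mu\big(Q\setminus f^{-1}(V_0)\big).$$
These are the areas which enter and leave $V_0$ through $Q$. They vanish when $Q\subset V_1$. A \emph{weight} is a non-negative function $c$ on the set of arrows, extended by zero to the other pairs of bricks. It is \emph{balanced} if, for every brick $Q$,
\begin{equation}\label{eq:balance}
s(Q)+\sum_{Q'}c(Q',Q)=t(Q)+\sum_{Q'}c(Q,Q').
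\end{equation}
Its \emph{mass} $|c|$ is the sum of the right-hand sides over all $Q$. For example,
$$c_f(Q,Q')=\mu\big(Q\cap f^{-1}(Q')\big)$$
is positive on every arrow, and is balanced because both sides of \eqref{eq:balance} equal $\mu(Q)$. Its mass is $\mu(V_0)$. The following proposition is proved in Section \ref{sec:truncation}.

\begin{prop}\label{prop:truncation}
There is a balanced weight $c_0$ on the arrows of $(f,\D_0)$, with finite support, such that:
\begin{enumerate}
\item $c_0(Q,Q')=c_f(Q,Q')$ whenever $Q$ is a ring brick;
\item every arrow in the support of $c_0$ belongs to a path in this support which starts and ends at ring bricks;
\item $|c_0|<\mu(V_0)$.
\end{enumerate}
\end{prop}

We fix such a weight. The \emph{core bricks} are the ring bricks together with the ends of the arrows in the support of $c_0$.

\subsection{Configurations}

Let $\Omega=\Int(V_1\cap f^{-1}(V_1))$. By \eqref{eq:nested}, it contains $V_2\cup f^{-1}(V_2)$. If a homeomorphism $g$ equals $f$ outside $\Omega$, then $g(\Omega)=f(\Omega)$. It follows that
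\begin{equation}\label{eq:g}
\Omega\cup g(\Omega)\subset\Int V_1,\qquad g^{\pm1}(V_2)\subset\Int V_1,\qquad g^{\pm1}(V_0)=f^{\pm1}(V_0).
\end{equation}

\begin{definition}\label{def:config}
A \emph{configuration} is a triple $(g,\Delta,\D)$ such that:
\begin{enumerate}
\item[(a)] $g$ is an orientation-preserving homeomorphism of $M$, equal to $f$ outside $\Omega$;
\item[(b)] $\Delta\subset\Int V_2$ is a disc, $g(\Delta)=\Delta$, and $g^2=\Id$ on $\partial\Delta$;
\item[(c)] $\D$ is a brick decomposition of $X=V_0\setminus\Int\Delta$ which is free for $g$;
\item[(d)] there is an injection $Q\mapsto Q^*$ from the core bricks to $\D$, such that $Q\subset Q^*\subset Q\cup V_2$, and $Q^*\to Q'^*$ for $g$ whenever $c_0(Q,Q')>0$.
\end{enumerate}
\end{definition}

Note that $g$ need not preserve the area. We call $Q^*$ a core, ring, outer or middle brick if $Q$ is one. The bricks of $\D$ other than the ring bricks lie in $V_2$ and are called inner. An outer brick satisfies $Q^*=Q$, since $Q^*$ is connected. Therefore $c_0$ may be viewed as a balanced weight on the arrows of $(g,\D)$, with the same mass. By \eqref{eq:g}, no arrow joins an inner brick and an outer brick.

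The existence of a configuration comes from the next statement, proved in Section \ref{sec:cone}. It does not involve the area.

\begin{prop}\label{prop:cone}
Let $f$ be an orientation-preserving homeomorphism of a surface. Let $V$ be a disc which contains a single fixed point $p$, with $p\in\Int V$ and $L(f,p)=1$. There are a homeomorphism $g$, equal to $f$ outside a compact subset of $\Int V$, and a disc $\Delta\subset\Int V$, such that $g(\Delta)=\Delta$, $g^2=\Id$ on $\Delta$, and $g$ has no fixed point in $V\setminus\Int\Delta$.
\end{prop}

Apply it to a round disc $V\subset\Int V_2$ around $p$, bounded by a circle of the skeleton and disjoint from the core bricks. Keep the bricks of $\D_0$ lying outside $\Int V$, on which $g=f$, and cut the annulus $V\setminus\Int\Delta$ into small free bricks. This gives a configuration, with $Q^*=Q$.

A brick of a configuration is \emph{escaping} if there is a path from it to a ring brick. It is \emph{accessible} if there is a path from a ring brick to it. Core bricks have both properties, by Proposition \ref{prop:truncation}. We will prove the following in Section \ref{sec:attractors}.

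\begin{prop}\label{prop:transitive}
There is a configuration in which every brick is escaping and accessible.
\end{prop}

\subsection{Recovering the area}

We now finish the proof of Theorem \ref{theo:local}, assuming the three propositions. Let $(g,\Delta,\D)$ be given by Proposition \ref{prop:transitive}.

\medskip
\noindent\textbf{Step 1: A positive weight.} We construct a balanced weight $c$ for $(g,\D)$ which is positive on every arrow and satisfies $|c|<\mu(V_0)$.

First, $c_0$ is positive on every arrow with an outer end. Indeed, let $w$ be an interior point of the first brick such that $g(w)$ is interior to the second. One of $w$ and $g(w)$ is outside $V_1$, so $w\notin\Omega$ by \eqref{eq:g}. Hence $g(w)=f(w)$, and neither $w$ nor $f(w)$ is in $V_2$. By (d), our arrow comes from an arrow of $(f,\D_0)$ between ring bricks, and on such arrows $c_0=c_f>0$.

For a real function $\zeta$ on the arrows, put
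$$\partial\zeta(Q)=\sum_{Q'}\zeta(Q',Q)-\sum_{Q'}\zeta(Q,Q').$$
Let $e$ be an arrow with $c_0(e)=0$. Its ends are middle or inner bricks. All bricks are accessible and escaping, and no arrow joins an inner and an outer brick. Hence $e$ belongs to a path from a middle brick $R$ to a middle brick $R'$. The function $\chi$ which counts the occurrences of each arrow in this path satisfies $\partial\chi=\mathbf 1_{R'}-\mathbf 1_R$.

Suppose that $Q,Q'$ are middle bricks which meet in $\D_0$. By \eqref{eq:common} and Proposition \ref{prop:truncation}, there are arrows $Q\to Q''$ and $Q'\to Q''$ in the support of $c_0$. The function equal to $1$ on the first, to $-1$ on the second and to $0$ elsewhere has boundary $\mathbf 1_{Q'}-\mathbf 1_Q$. The annulus $V_1\setminus\Int V_2$ is connected, so a sum of such functions has boundary $\mathbf 1_R-\mathbf 1_{R'}$. Adding this sum to $\chi$, we get a function $\zeta_e$ with $\partial\zeta_e=0$, which is positive on $e$ and non-negative outside the support of $c_0$. We take
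$$c=c_0+\varepsilon\sum_{c_0(e)=0}\zeta_e$$
with $\varepsilon>0$ small.

\medskip
\noindent\textbf{Step 2: An invariant measure.} For an arrow $Q\to Q'$, let $\mu_{Q,Q'}$ be the area on the non-empty open set $\Int Q\cap g^{-1}(\Int Q')$, normalized to have mass one. Define a measure $\nu$ on $M\setminus\Int\Delta$ by
$$\nu=\sum_{Q\to Q'}c(Q,Q')\,\mu_{Q,Q'}\ \text{ on }X\cap g^{-1}(X),\qquad \nu=\mu\ \text{ elsewhere.}$$
It has no atom. It is positive on non-empty open sets, since $c$ is positive on all arrows and the skeleton of $\D$ and its preimage are nowhere dense.

If $w\notin\Int\Delta$ is outside $X\cap g^{-1}(X)$, then $w$ or $g(w)$ is outside $V_0$. In that case $g(w)=f(w)$, and both points are outside $V_1$, where the skeleton has zero area. Consequently $\nu$ and $g_*\nu$ vanish on the skeleton, and both equal $\mu$ outside $V_0$. Moreover, for every brick $Q$,
$$g_*\nu(Q)=s(Q)+\sum_{Q'}c(Q',Q),\qquad \nu(Q)=t(Q)+\sum_{Q'}c(Q,Q').$$
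These numbers are equal, since $c$ is balanced.

Apply Theorem \ref{theo:OU} in each brick. We get a homeomorphism $k$ of $M$ which preserves every brick, is the identity on the skeleton and outside $X$, and sends $g_*\nu$ to $\nu$. The map $g_1=kg$ preserves $\nu$ and equals $g$ on $\partial\Delta$. It has no fixed point in $X$: if $x\in Q$ were one, then $g(x)=k^{-1}(x)$ would lie in the free brick $Q$. Outside $V_0$, it has the same fixed points as $f$.

\medskip
\noindent\textbf{Step 3: Conjugation.} We have $\nu(X)=|c|<\mu(V_0)$. Let $\Delta_0$ be the round disc centered at $p$ with area $\mu(V_0)-\nu(X)$. The restriction of $g_1$ to $\partial\Delta$ is an involution without fixed points. It is therefore conjugate to $z\mapsto-z$ by an orientation-preserving homeomorphism $\partial\Delta\to\partial\Delta_0$. Extend this conjugacy to a homeomorphism
$$h:X\to V_0\setminus\Int\Delta_0$$
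equal to the identity on $\partial V_0$. By Theorem \ref{theo:OU}, we may choose the extension so that $h_*\nu=\mu$. Extend $h$ by the identity outside $V_0$, and set
$$f'=hg_1h^{-1}\ \text{ on }M\setminus\Int\Delta_0,\qquad f'(z)=-z\ \text{ on }\Delta_0 .$$
This is an area-preserving homeomorphism with $\Fix(f')=\Fix(f)$. It equals $f$ outside $V_0\cup f^{-1}(V_0)$. Theorem \ref{theo:local} is proved. \qed

\section{Shortening the excursions: proof of Proposition \ref{prop:truncation}}\label{sec:truncation}

The argument is a variation on the proof of Kac's return time formula. We disregard the null set of points whose orbit meets the skeleton of $\D_0$. Put $A=V_0\setminus\Int V_2$ and
$$E=\{x\in A: f(x)\in\Int V_2\},\qquad E'=\{x\in A: f^{-1}(x)\in\Int V_2\}.$$
For $x\in E$, let $n(x)\in\{2,3,\dots,\infty\}$ be the first positive time at which the orbit of $x$ is outside $\Int V_2$. The sets
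$$E_j=f^j\big(\{x\in E:n(x)>j\}\big),\qquad j\geq1,$$
lie in $V_2$. They are pairwise disjoint, because for $z\in E_j$ the integer $j$ is the first time at which the backward orbit of $z$ is outside $\Int V_2$. Hence $n$ is finite almost everywhere. The same argument applies to $f^{-1}$. In view of \eqref{eq:nested}, the map $x\mapsto f^{n(x)}(x)$ is thus a measure-preserving bijection from $E$ to $E'$, up to null sets.

The \emph{itinerary} of $x\in E$ is the path $Q_0\to\dots\to Q_{n(x)}$ defined by $f^j(x)\in\Int Q_j$. Its two ends are ring bricks and its other bricks are inner. The \emph{type} of $x$ is the triple $(Q_0,Q_1,Q_{n(x)})$. There are finitely many types, since $f(E)$ stays away from $p$.

Let $E^\tau$ be the set of points of type $\tau$. For each $\tau$ with $\mu(E^\tau)>0$, let $n_\tau$ be the minimum of $n$ on $E^\tau$, and choose a point of $E^\tau$ where it is attained. Let $\chi_\tau$ be the function counting the occurrences of each arrow in the itinerary of that point. Let $c_{\mathrm{ring}}$ be the restriction of $c_f$ to the arrows between ring bricks, and set
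$$c_0=c_{\mathrm{ring}}+\sum_\tau\mu(E^\tau)\,\chi_\tau .$$
This weight has finite support and clearly satisfies the second property. It satisfies the first because the type records $Q_0$ and $Q_1$.

At an inner brick, each itinerary leaves as often as it arrives, so \eqref{eq:balance} holds. At a ring brick $Q$, the total weight arriving from inner bricks is $\mu(E'\cap Q)$, as it is for $c_f$. All other terms of \eqref{eq:balance} are the same for $c_0$ and $c_f$. So $c_0$ is balanced. Its mass is
$$|c_0|=\mu(A)+\sum_\tau(n_\tau-1)\,\mu(E^\tau).$$
The last sum is the total area of the sets $f^j(E^\tau)\subset E_j$, $1\leq j<n_\tau$, which are pairwise disjoint subsets of $V_2$. They are all contained in the union of finitely many iterates of $A$. This union is compact and does not contain $p$. The sum is therefore strictly less than $\mu(V_2)$, and $|c_0|<\mu(V_0)$. \qed

\section{The cone construction: proof of Proposition \ref{prop:cone}}\label{sec:cone}

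We will reduce the proposition to the following statement about convex sets, whose proof is given afterwards.

\begin{lemma}\label{lem:convex}
Let $P^-,P\subset\C$ be convex discs, and let $\phi:P^-\to P$ be an orientation-preserving homeomorphism with no fixed point on $\partial P^-$. Let $d$ be the winding number of $\phi(z)-z$ along $\partial P^-$.
\begin{enumerate}
\item If $d=0$, then $\phi|_{\partial P^-}$ extends to a homeomorphism $P^-\to P$ without fixed points.
\item If $d=1$, then $\phi|_{\partial P^-}$ extends to a homeomorphism $P^-\to P$ with a single fixed point $z_0$, near which it is given by $z\mapsto 2z_0-z$.
\end{enumerate}
\end{lemma}

\subsection{Reduction to convex pieces}

Take a small smooth disc $D$ around $p$ with $D\cup f(D)\subset\Int V$. Surface homeomorphisms can be smoothed by small local perturbations \cite{Hatcher}. After such a perturbation, supported near $\partial D$, we may assume that $f(\partial D)$ is a smooth curve transverse to $\partial D$. If the perturbation is small enough, it creates no fixed point. Put $D'=f(D)$.

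By a \emph{piece} we mean the closure of a connected component of $\Int D\cap\Int D'$. The pieces are finitely many disjoint discs, with boundaries in $\partial D\cup\partial D'$. Call a homeomorphism $g:D\to D'$ an \emph{extension} if it equals $f$ on $\partial D$. An extension has no fixed point on $\partial D$. It has none on $\partial D'$ either, since $g^{-1}(\partial D')=\partial D$. Thus every fixed point of an extension is interior to a piece.

\begin{claim}\label{cl:straight}
There are an identification of $D$ with the unit disc of $\C$ and an extension $g_0$, such that $P$ and $P^-=g_0^{-1}(P)$ are convex for every piece $P$.
\end{claim}

\begin{proof}
Suppose first that $\partial D$ and $\partial D'$ are disjoint. Then $D$ and $D'$ are nested and there is a single piece $P$. One of $P$ and $f^{-1}(P)$ is $D$, and the other is a disc in $\Int D$. We take $g_0=f$, and coordinates in which both are round.

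Otherwise, $\partial D'\cap D$ is a finite union of disjoint arcs, each joining two points of $\partial D$ through $\Int D$. Choose coordinates on $D$ in which these arcs are straight chords. The pieces are among the regions cut out by the chords, so they are convex.

The set $f^{-1}(\partial D\cap D')$ is a second family of disjoint arcs of the same kind in $D$. The straight chords with the same endpoints are also disjoint. There is a homeomorphism $\psi$ of $D$, equal to the identity on $\partial D$, which sends these chords to the arcs of the second family. Put $g_0=f\psi$. The sets $g_0^{-1}(P)$ are among the regions cut out by the second family of chords, so they are convex too.
\end{proof}

By Alexander's trick, $g_0$ is isotopic to $f|_D$ through extensions. No fixed point meets the boundary of a piece during this isotopy. Hence the fixed point index of $g_0$ on $\Int P$ is the same as that of $f$: it is $1$ for the piece containing $p$, and $0$ for the others. The fixed points of $g_0$ in $P$ are exactly its fixed points in $P^-$, and they are interior to both sets. So this index is the winding number of $g_0(z)-z$ along $\partial P^-$.

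On each $P^-$, replace $g_0$ by the homeomorphism $P^-\to P$ given by Lemma \ref{lem:convex}. We obtain an extension $g$ with $g^{-1}(P)=P^-$ for every piece. Every fixed point of $g$ lies in some piece $P$, hence in $P^-$. Thus $g$ has exactly one fixed point, and it is a half-turn on a small disc $\Delta$ around this point. Extending $g$ by $f$ outside $D$ proves Proposition \ref{prop:cone}. \qed

\subsection{Homogeneous homeomorphisms and the proof of Lemma \ref{lem:convex}}

A homeomorphism $G$ of $\C$ is \emph{homogeneous} if $G(tz)=tG(z)$ for all $t\geq0$.

\begin{lemma}\label{lem:homogeneous}
Let $G_0,G_1$ be orientation-preserving homogeneous homeomorphisms of $\C$. Assume that $0$ is the only fixed point of each, and that $L(G_0,0)=L(G_1,0)$. For every $r>0$, there is a homeomorphism of $\C$ which equals $G_0$ on $\{|z|\geq r\}$, equals $G_1$ near $0$, and fixes only $0$.
\end{lemma}

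\begin{proof}
In the coordinates $z=e^{u+i\theta}$, an orientation-preserving homogeneous homeomorphism $G$ takes the form
$$(u,\theta)\longmapsto\big(u+\lambda(\theta+\alpha(\theta)),\ \theta+\alpha(\theta)\big).$$
Here $\lambda$ and $\alpha$ are continuous and $2\pi$-periodic, and $\theta+\alpha(\theta)$ is strictly increasing. The oscillation of $\alpha$ is less than $2\pi$, so after adding a multiple of $2\pi$ we may assume $|\alpha|<2\pi$. Then $0$ is the only fixed point if and only if the loop $\lambda+i\alpha$ avoids $0$. Call a pair $(\lambda,\alpha)$ with all these properties \emph{admissible}.

We have $G(e^{i\theta})-e^{i\theta}=e^{i\theta}(e^{w(\theta)}-1)$, where $w(\theta)=\lambda(\theta+\alpha(\theta))+i\alpha(\theta)$. The function $(e^w-1)/w$ has no zero on the strip $|\mathrm{Im}\,w|<2\pi$. Moreover, the loops $\lambda(\theta+t\alpha(\theta))+i\alpha(\theta)$, $t\in[0,1]$, all avoid $0$. Therefore
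$$L(G,0)=1+\deg(\lambda+i\alpha),$$
where $\deg$ is the winding number about $0$. The pairs associated to $G_0$ and $G_1$ thus have the same winding number.

We join these two pairs by a path $(\lambda_s,\alpha_s)$, $s\in[0,1]$, of admissible pairs. First join each of them, by a straight segment, to a nearby smooth pair obtained by convolution. The two smooth loops are connected by a smooth homotopy in $\C\setminus\{0\}$. After multiplication by a small constant $t_0>0$, this homotopy consists of admissible pairs. Finally, multiplication by any $t\in[t_0,1]$ preserves admissibility, which allows us to concatenate the paths. The resulting path can be parametrized so that $\sup|\lambda_s-\lambda_{s'}|\leq C|s-s'|$ for some $C>0$.

Choose $\sigma:\R\to[0,1]$ with Lipschitz constant less than $1/C$, equal to $0$ for $u\geq\log r$ and to $1$ near $-\infty$. The maps
$$(u,\theta)\mapsto\big(u,\theta+\alpha_{\sigma(u)}(\theta)\big)\qquad\text{and}\qquad(u,\theta)\mapsto\big(u+\lambda_{\sigma(u)}(\theta),\theta\big)$$
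are homeomorphisms of $\R\times\R/2\pi\Z$. Apply the first and then the second. The composition equals $G_0$ for $u\geq\log r$, and $G_1$ near $u=-\infty$. At a fixed point we would have $\alpha_{\sigma(u)}(\theta)=\lambda_{\sigma(u)}(\theta)=0$, contrary to admissibility.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
If $P^-$ and $P$ have disjoint interiors, then $\phi$ has no fixed point. In that case $d=0$ and there is nothing to prove. Otherwise, place the origin in both interiors and define
$$G_0(tz)=t\phi(z),\qquad z\in\partial P^-,\ t\geq0 .$$
This is an orientation-preserving homogeneous homeomorphism, with $G_0(P^-)=P$. Its only fixed point is $0$, and $L(G_0,0)=d$. Choose $r$ so that $\{|z|\leq r\}\subset\Int P^-$.

If $d=1$, apply Lemma \ref{lem:homogeneous} with $G_1(z)=-z$. If $d=0$, apply it with $G_1(z)=z+\frac12|z|$, which has index zero. Then replace $G_1$ near $0$ by the homeomorphism $z\mapsto z+\frac12\max(|z|,r')$, where $r'>0$ is small. It has no fixed point, and it equals $G_1$ for $|z|\geq r'$. In both cases, the restriction of the resulting map to $P^-$ is the required extension.
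\end{proof}

\section{Removing attractors and repellers: proof of Proposition \ref{prop:transitive}}\label{sec:attractors}

Call a brick of a configuration \emph{trapped} if it is not escaping. Trapped bricks are inner, and are not core bricks. The proposition will follow from the next lemma.

\begin{lemma}\label{lem:move}
Given a configuration with at least one trapped brick, there is a configuration with fewer trapped bricks. If all bricks of the first are accessible, the second can be chosen with the same property.
\end{lemma}

The proof of the lemma uses only two facts about $c_0$: core bricks are escaping, and every middle brick is the origin of an arrow in the support of $c_0$. Their time-reversed versions also hold. Core bricks are accessible and, by \eqref{eq:balance}, every middle brick is the end of an arrow in the support of $c_0$. We may therefore apply the lemma with $f,g,\Omega$ replaced by $f^{-1},g^{-1},f(\Omega)$ and all arrows reversed. Doing so finitely many times gives a configuration in which all bricks are accessible. Repeated application of the lemma itself then proves Proposition \ref{prop:transitive}.

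It remains to prove Lemma \ref{lem:move}. Let $(g,\Delta,\D)$ be the given configuration. Apply Lemma \ref{lem:generic} to the inner bricks, with $N=\Omega$. The result is still a configuration, and no arrow has been lost. If it has no trapped brick, we are done. So we may assume that there is a trapped brick, and that
\begin{equation}\label{eq:contact}
Q\text{ inner and }g(Q)\cap Q'\neq\emptyset\quad\Longrightarrow\quad Q\to Q'.
\end{equation}

\subsection{The trapping region}

Let $T_0$ be the union of the trapped bricks. An arrow starting at a trapped brick ends at a trapped brick. By \eqref{eq:contact}, $g(T_0)$ is thus contained in the interior of $T_0$ relative to $X$. In particular, $g$ sends $T_0\cap\partial\Delta$ into its own interior in $\partial\Delta$. Since $g^2=\Id$ on this circle, $T_0\cap\partial\Delta$ is open in it. It is therefore either empty or the whole circle.

Put $T=T_0$ in the first case and $T=T_0\cup\Delta$ in the second. Then $T\subset V_2$ is a compact subsurface, $\partial T$ is disjoint from $\Delta$, and $g(T)\subset\Int T$.

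\begin{claim}\label{cl:discs}
The components of $T$ are discs.
\end{claim}

\begin{proof}
Let $\widehat T$ be the union of the discs in $V_2$ bounded by the components of $\partial T$. It contains $T$, and it is a disjoint union of discs whose boundaries lie in $\partial T$. Let $Y$ be one of these discs. The curve $g(\partial Y)$ lies in the interior of a component $Y'$ of $\widehat T$. Since $g(Y)$ is a disc in $V_1$ bounded by this curve, $g(Y)\subset\Int Y'$.

So no arrow leaves $\widehat T$. As $\widehat T$ contains no ring brick, all the bricks in it are trapped. If $\widehat T$ contains $\Delta$, it contains the bricks around $\Delta$, and then $\Delta\subset T$. Thus $\widehat T=T$.
\end{proof}

Choose a component $K^-$ of $T$, and let $K$ be the component with $g(K^-)\subset\Int K$. If $K$ is not free, then $g(K)\subset\Int K$. By Brouwer's theorem, $K$ then contains a fixed point. This point lies in $\Delta$, since the bricks are free, and so $\Delta\subset\Int K$. In this situation we take $K^-=K$ instead. We are left with two cases.

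\medskip
\noindent\emph{Case 1:} $K$ is free. Then $K\neq K^-$ and $K\cap\Delta=\emptyset$.

\noindent\emph{Case 2:} $K^-=K$ and $\Delta\subset\Int K$.

\subsection{An exit arc}

In both cases we will extend an escaping brick into $K$ along an arc. The arc must avoid the image of that brick, so that the extended brick is still free.

Pick a point $x\in\partial K^-$ which is not a vertex. It belongs to exactly two bricks: a trapped brick $A^-\subset K^-$ and an escaping brick $A$. Put $y=g(x)\in\Int K$.

\begin{claim}\label{cl:exit}
There is an arc $\beta\subset K$ from $y$ to a point $b\in\partial K$, meeting $\partial K$ only at $b$, with the following properties.
\begin{enumerate}
\item $\beta\setminus\{y\}\subset g(\Int A)$.
\item The point $b$ is not a vertex, and $b\neq x$.
\item If $B$ is the escaping brick containing $b$, then $\beta\cap g(B)=\emptyset$.
\end{enumerate}
\end{claim}

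\begin{proof}
The brick $A$ meets $V_2$, so it is inner or middle. It has an arrow to an escaping brick: this holds by definition if $A$ is inner, and if $A$ is middle we may take an arrow in the support of $c_0$. Hence $g(\Int A)$ contains a point outside $T$. Join $y$ to this point by an arc in the disc $g(A)$ which, apart from $y$, lies in $g(\Int A)$ and avoids the vertices of $\D$. Let $\beta$ be the part of this arc from $y$ to its first point $b$ on $\partial K$.

Since $A$ is free and $b\in g(A)$, we have $b\notin A$. So $b\neq x$ and $B\neq A$. It follows that $g(B)$ is disjoint from $g(\Int A)$. It does not contain $y$ either, because the only bricks containing $x$ are $A^-$ and $A$.
\end{proof}

\subsection{Case 1: recutting the bricks}

We keep $g$ and $\Delta$. For each arrow $Q\to Q'$, choose a point $w\in\Int Q\cap g^{-1}(\Int Q')$ such that neither $w$ nor $g(w)$ is on $\beta$. This is possible because $\beta$ is nowhere dense.

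Let $F$ be a thin disc neighborhood of $\beta$ in $K$, meeting $\partial K$ in a short arc around $b$ which contains no vertex. Take $F$ disjoint from $g(B)$ and from all the points $w$ and $g(w)$. Replace $B$ and the bricks of $K$ by the two discs
$$B'=B\cup F,\qquad K'=\overline{K\setminus F}.$$
This gives a brick decomposition $\D'$ of $X$.

The brick $K'$ is free because $K$ is. Let us check that $B'$ is free. The set $g(B)$ misses both $B$ and $F$. The set $g(F)$ lies in $g(K)\subset(\Int T)\setminus K$, so it also misses both $B$ and $F$.

Define $\pi:\D\to\D'$ by sending the bricks of $K$ to $K'$, the brick $B$ to $B'$, and every other brick to itself. This map is onto, and it sends arrows to arrows by the choice of $F$. No core brick lies in $K$, and $F\subset V_2$. Hence $(g,\Delta,\D')$ is a configuration. Moreover, $\pi$ sends escaping bricks to escaping bricks, and accessible bricks to accessible bricks.

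Finally, $g(x)=y\in\Int B'$, so there is an arrow $A^-\to B'$. The brick $A^-=\pi(A^-)$ was trapped and is now escaping. The number of trapped bricks has decreased, and the lemma is proved in this case.

\subsection{Case 2: changing the map}

Here $\beta\setminus\{y\}$ is disjoint from $g(K)$, since $\Int A$ is disjoint from $K$. So $\beta$ crosses the annulus $K\setminus\Int g(K)$ from $y=g(x)$ to $b$. We choose a coordinate $z$ on $K$ such that
$$K=\{|z|\leq3\},\quad g(K)=\{|z|\leq2\},\quad\beta=[2,3],\quad g(z)=-\tfrac23z\ \text{ on }\partial K.$$
To construct it, first parametrize $\partial K$ so that $b=3$ and $x=-3$, which is possible because $b\neq x$. The formula for $g$ then determines the coordinate on $\partial g(K)$, and gives $y=2$. Extend the coordinate over $\beta$, and then over $g(K)$ and over the annulus cut along $\beta$. The orientations are compatible because $g$ preserves the orientation.

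Let $\rho:[0,3]\to[0,2]$ be a homeomorphism which is the identity on $[0,1]$. Define $g'=g$ outside $K$, and
$$g'(re^{i\theta})=-\rho(r)e^{i\theta}\quad\text{on }K.$$
Put $\Delta'=\{|z|\leq1\}$. Cut the annulus $K\setminus\Int\Delta'$ into three sectors $S_0,S_1,S_2$, with angular ranges
$$[-\delta,\delta],\qquad[\delta,\pi],\qquad[\pi,2\pi-\delta].$$
Each range has length less than $\pi$, so the sectors are free for $g'$. The compact set $g(B)$ misses $\Int g(K)$ and $\beta$. For small $\delta>0$, it therefore misses $S_0$. We also take $\delta$ so small that the arc $S_0\cap\partial K$ contains no vertex.

Let $\D'$ be obtained from $\D$ by replacing $B$ and the bricks of $K$ by
$$B'=B\cup S_0,\qquad S_1,\qquad S_2 .$$
It is a brick decomposition of $V_0\setminus\Int\Delta'$. Indeed, the only new vertices are three points of $\partial\Delta'$ and the point $x=-3$, which was not a vertex before. The brick $B'$ is free for $g'$: the set $g'(B)=g(B)$ misses $B$ and $S_0$, and so does $g'(S_0)\subset\Int K$.

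All arrows between bricks outside $K$ persist, with $B$ replaced by $B'$. No core brick lies in $K$, and $K\subset V_2\subset\Omega$. Hence $(g',\Delta',\D')$ is a configuration. The formula for $g'$ gives the arrows
\begin{equation}\label{eq:sectors}
S_1\to B',\qquad S_2\to B',\qquad B'\to S_1,\qquad B'\to S_2 .
\end{equation}

In the old configuration, no arrow leaves $K$. A path ending outside $K$ therefore avoids $K$, and it persists in the new configuration. So bricks outside $K$ which were escaping or accessible remain so. In particular $B'$ is escaping, and by \eqref{eq:sectors} so are $S_1$ and $S_2$. The trapped bricks of $K$ have disappeared and no trapped brick has been created. If all bricks were accessible, then $B'$ is accessible, and so are $S_1$ and $S_2$, again by \eqref{eq:sectors}.

This completes the proof of Lemma \ref{lem:move}, and hence of Proposition \ref{prop:transitive}. \qed

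\end{document}
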